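\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Obj}{{\rm Obj}}
\newcommand{\Mor}{{\rm Mor}}
\newcommand{\id}{{\rm id}}
\newcommand{\less}{{\smallsetminus}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\Ga}{\Gamma}
\newcommand{\io}{\iota}
\newcommand{\Ii}{{\mathcal I}}
\newcommand{\Kk}{{\mathcal K}}
\newcommand{\Uu}{{\mathcal U}}
\newcommand{\Vv}{{\mathcal V}}
\newcommand{\bB}{{\bf B}}
\newcommand{\bG}{{\bf G}}
\newcommand{\bH}{{\bf H}}
\newcommand{\bL}{{\bf L}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\er}{\hfill$\Diamond$}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Strict orbifold atlases and groupoids of fractions}
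\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of McDuff's theorem that strict orbifold atlases, up to commensurability, correspond bijectively to \'etale proper groupoids, up to Morita equivalence. The morphisms of the groupoid of an atlas are written as fractions, so that composition is cancellation and the groupoid has a universal property. We assume neither compactness nor effectiveness. As an application, we show that commensurate atlases are directly commensurate.
\end{abstract}

\maketitle

\section{Introduction}

Strict orbifold atlases were introduced by McDuff \cite{Mnotes,M} as the Kuranishi atlases of McDuff--Wehrheim \cite{MW1} whose obstruction spaces vanish. Such an atlas $\Kk$ describes a space $Y$ by finite group quotients and covering maps between them, and these data form a category $\bB_\Kk$. In this note we give simpler proofs of the two main results of \cite{M}, which are Propositions~2.3 and~3.3 of that paper:
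\begin{itemize}
\item Proposition~\ref{prop:comp}: $\bB_\Kk$ can be completed, in just one way, to an \'etale proper groupoid $\bG_\Kk$.
\item Proposition~\ref{prop:main}: $\Kk\mapsto\bG_\Kk$ is a bijection from commensurability classes of atlases on $Y$ to Morita equivalence classes of orbifold structures on $Y$. In particular, all paracompact orbifolds have atlases.
\end{itemize}
In \S\ref{s:app}, which is not needed for these proofs, we show that direct commensurability is transitive. This was expected but left open in \cite[Remark~3.2(ii)]{M}.

Most of the work in \cite{M} goes into constructing $\bG_\Kk$. Each morphism is given there in a normal form, and composition is defined by a formula that keeps track of the ways in which three index sets overlap. Associativity is proved by first analysing all atlases on a one point orbifold and then comparing the formula with that model. We avoid both the formula and the model by allowing a morphism to be written as a fraction $[b,a]=b^{-1}a$, where $a,b$ are morphisms of $\bB_\Kk$ into \emph{any} chart with a large enough index set. The morphisms into a given chart form a principal bundle, so any string of composable morphisms can be written with a single chart (Lemma~\ref{lem:key}). Composition is then $[c,b][b,a]=[c,a]$, which is visibly associative. Moreover, a functor from $\bB_\Kk$ to a groupoid extends at once to fractions. This one property shows that the completion is unique, that the atlas of an orbifold gives back that orbifold, and that commensurate atlases have equivalent groupoids.

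Categories of fractions are due to Gabriel--Zisman \cite{GZ}, and were used by Pronk--Scull--Tommasini \cite{PST} to attach groupoids to a different kind of orbifold atlas. We need none of the general theory, because for strict atlases the equivalence relation on fractions comes down to a free action of a finite group. The transition charts in \S\ref{s:exist} are the orbifold fiber products used by Pardon \cite[\S2.1.2]{P} and in \cite{M}. We write them symmetrically, so that the coordinate changes just forget entries, and we compare atlases as in \cite{M} by taking unions of families of charts. Related groupoid completions appear in the later papers \cite{Mfund,MW2}. Beyond the definitions, the only result on orbifolds that we quote is the standard local description of an \'etale proper groupoid, which is also quoted in \cite{M}.

\subsection{Definitions and conventions}

Throughout, $Y$ is a paracompact Hausdorff space. Manifolds are paracompact, Hausdorff and of a fixed dimension $d$, and a map is {\bf \'etale} if it is a local diffeomorphism. Morphisms are composed from right to left. If a finite group acts smoothly on the domain of an \'etale surjection, freely and transitively on each fiber, then this map is a principal bundle. An equivariant smooth map of principal bundles that covers the identity is a diffeomorphism.

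An {\bf ep groupoid} $\bG$ has manifolds of objects and morphisms, \'etale structural maps, and a proper source and target map $s\times t$. Its {\bf realization} $|\bG|$ is its space of orbits. An {\bf orbifold structure} on $Y$ is an ep groupoid with a map $\Obj_\bG\to Y$ that induces a homeomorphism $|\bG|\cong Y$. A {\bf refinement} is an \'etale, full and faithful functor between orbifold structures that commutes with the maps to $Y$. We call $\bG,\bG'$ {\bf Morita equivalent} if there are refinements $\bG\leftarrow\bH\to\bG'$. The space $Y$ together with a class for this equivalence relation is an {\bf orbifold}.

A {\bf chart} $(W,\Ga,\psi)$ consists of a manifold $W$, a finite group $\Ga$ acting smoothly on it, and a map $\psi:W\to Y$ that induces a homeomorphism from $W/\Ga$ to an open set, its {\bf footprint}. We write $\Ga\ltimes W$ for the action groupoid, and $W|_F:=\psi^{-1}(F)$.

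\begin{defn}[\cite{M}]
A {\bf strict orbifold atlas} $\Kk$ on $Y$, or {\bf atlas} for short, is given by:
\begin{itemize}
\item a locally finite open cover $(F_i)_{i\in A}$ and finite groups $(\Ga_i)_{i\in A}$, where we put $F_I:=\bigcap_{i\in I}F_i$, $\Ga_I:=\prod_{i\in I}\Ga_i$ and $\Ii:=\{\emptyset\ne I\subset A: F_I\ne\emptyset\}$;
\item for each $I\in\Ii$, a chart $(W_I,\Ga_I,\psi_I)$ with footprint $F_I$;
\item for $I\subset J$ in $\Ii$, a smooth map $\rho_{IJ}:W_J\to W_I|_{F_J}$ that is a principal $\Ga_{J\less I}$-bundle and is equivariant for the projection $\Ga_J\to\Ga_I$.
\end{itemize}
We require $\rho_{II}=\id$, $\rho_{IJ}\rho_{JK}=\rho_{IK}$ and $\psi_I\rho_{IJ}=\psi_J$. The charts with $|I|=1$ are called {\bf basic}.
\end{defn}

For $z\in W_J$ and $\ga\in\Ga_J$ we write $z_I:=\rho_{IJ}(z)$, and $\ga_I$ for the projection of $\ga$ to $\Ga_I$. The category $\bB_\Kk$ has objects $\bigsqcup_I W_I$, which map to $Y$ by $\psi:=\bigsqcup_I\psi_I$. It has morphisms from $W_I$ to $W_J$ only if $I\subset J$, and then
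\[
\bB_\Kk(W_I,W_J):=W_J\times\Ga_I,\qquad (z,\al):\al^{-1}z_I\to z,\qquad (w,\be)(z,\al):=(w,\be_I\al).
\]

All our categories have \'etale source maps, so a smooth functor that is \'etale on objects is also \'etale on morphisms. We call a functor {\bf admissible} if it is \'etale, commutes with the maps to $Y$, and is bijective on each stabilizer $\Mor(x,x)$. In an orbifold structure, or in the action groupoid of a chart, $\Mor(x,x')$ is nonempty exactly when $x,x'$ have the same image in $Y$, and it is then a free orbit of the stabilizer of $x$. Hence admissible functors between such groupoids are full and faithful. In particular, \emph{the refinements are the admissible functors between orbifold structures.}

\begin{defn}[\cite{M}]\label{def:comm}
A {\bf groupoid completion} of $\bB_\Kk$ is an orbifold structure $\bG$ on $Y$ with an injective admissible functor $\bB_\Kk\to\bG$ that is bijective on objects.

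We call $\Kk$ a {\bf subatlas} of $\Kk''$, and write $\Kk\subset\Kk''$, if there is an injective admissible functor $\bB_\Kk\to\bB_{\Kk''}$. Two subatlases of one atlas are {\bf directly commensurate}, and {\bf commensurability} is the equivalence relation that this generates.
\end{defn}

\begin{rmk}\rm
We have made explicit two conventions that are used in the proofs in \cite{M}. First, the domains $W_I$ are manifolds, and need not be connected open subsets of $\R^d$; compare \cite[Example~3.6]{M}. The basic charts that we construct do have such domains. Second, the functor defining a subatlas is bijective on stabilizers. This is not stated in \cite[Definition~3.1]{M}, but the theorem requires it. Otherwise, when $Y$ is a point, the chart with trivial group would be a subatlas of the chart with group $\Z/2$ acting trivially.\er
\end{rmk}

\section{Groupoid completions}\label{s:comp}

Fix an atlas $\Kk$. The groupoid $\bG_\Kk$ has the same objects as $\bB_\Kk$. It has morphisms from $W_I$ to $W_J$ only if $I\cup J\in\Ii$, and then
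\[
\bG_\Kk(W_I,W_J):=\bigl(W_{I\cup J}\times\Ga_J\times\Ga_I\bigr)/\Ga_{I\cup J},\qquad
\ga\cdot(z,\be,\al):=(\ga z,\ga_J\be,\ga_I\al).
\]
This is a manifold because the action is free. The class of $(z,\be,\al)$ has source $\al^{-1}z_I$ and target $\be^{-1}z_J$.

Suppose that $a=(z,\al)\in\bB_\Kk(W_I,W_M)$ and $b=(z,\be)\in\bB_\Kk(W_J,W_M)$ have the same target, where $M\supset I\cup J$ is arbitrary. The {\bf fraction} $[b,a]$ is the class of $(z_{I\cup J},\be,\al)$. It goes from $s(a)$ to $s(b)$, and every morphism of $\bG_\Kk$ is a fraction. If $e=(w,\ga)$ is any morphism of $\bB_\Kk$ with source $z$, then $w_M=\ga z$, and therefore
\begin{equation}\label{eq:cancel}
[eb,ea]=[b,a].
\end{equation}

\begin{lemma}\label{lem:key}
Let $I,J,M\in\Ii$ with $I\cup J\subset M$.
\begin{itemize}
\item[\rm(i)] The map $s:\bB_\Kk(W_I,W_M)\to W_I|_{F_M}$ is a principal bundle for the action $\ga\cdot(z,\al)=(\ga z,\ga_I\al)$ of $\Ga_M$ by postcomposition.
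\item[\rm(ii)] The map $s:\bG_\Kk(W_I,W_J)\to W_I|_{F_J}$ is a finite covering, and similarly for $t$.
\item[\rm(iii)] If $g\in\bG_\Kk(W_I,W_J)$ and $a\in\bB_\Kk(W_I,W_M)$ have the same source, then $g=[b,a]$ for a unique $b\in\bB_\Kk(W_J,W_M)$, which depends smoothly on $(g,a)$.
\end{itemize}
\end{lemma}

\begin{proof}
In the coordinates $(w,\al)=(\al^{-1}z,\al)$, the map in (i) is $(w,\al)\mapsto w_I$, and $\ga$ acts by $(w,\al)\mapsto(\ga_{M\less I}w,\ga_I\al)$. This is the product of the principal $\Ga_{M\less I}$-bundle $\rho_{IM}$ with the trivial $\Ga_I$-bundle, which proves (i).

By definition, $\bG_\Kk(W_I,W_J)=(P\times\Ga_J)/\Ga_{I\cup J}$ is the bundle with fiber $\Ga_J$ associated to the principal bundle $P:=\bB_\Kk(W_I,W_{I\cup J})$. This gives (ii), the case of $t$ being symmetric. It also shows that, for each $p\in P$ over $s(g)$, the morphism $g$ is the class of $(p,\be)$ for a unique $\be\in\Ga_J$, which is locally constant in $(g,p)$. For $a=(z,\al)$, take $p=(z_{I\cup J},\al)$ and $b=(z,\be)$ to obtain (iii).
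\end{proof}

\begin{prop}\label{prop:comp}
Let $\Kk$ be an atlas on $Y$.
\begin{itemize}
\item[\rm(i)] The rule
\begin{equation}\label{eq:rule}
[c,b]\,[b,a]=[c,a]
\end{equation}
and the functor $\io(a):=[\id,a]$ make $\bG_\Kk$ a groupoid completion of $\bB_\Kk$.
\item[\rm(ii)] Each admissible functor $\Phi$ from $\bB_\Kk$ to an orbifold structure $\bG$ extends uniquely to a refinement $\bG_\Kk\to\bG$. If $\Phi$ is a groupoid completion, the extension is an isomorphism.
\end{itemize}
\end{prop}

\begin{proof}
\emph{Composition.} Let $g\in\bG_\Kk(W_I,W_J)$ and $h\in\bG_\Kk(W_J,W_K)$ be composable. They lie over the same point of $Y$, so $M:=I\cup J\cup K\in\Ii$. By Lemma~\ref{lem:key} we may choose $a\in\bB_\Kk(W_I,W_M)$ with source $s(g)$, write $g=[b,a]$ and then $h=[c,b]$, and set $hg:=[c,a]$. Any other choice has the form $ea$, and replaces $b,c$ by $eb,ec$. So $hg$ is well defined by \eqref{eq:cancel}. It is smooth in $(h,g)$ because locally $a$ can be chosen smoothly.

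Any three morphisms from $W_I,W_J,W_K$ with a common target $z$ factor through $(z,1):z_M\to z$. Hence, by \eqref{eq:cancel}, the rule \eqref{eq:rule} holds whichever chart contains the common target. It follows that $[a,a]=[\id,\id]$ is the identity at $s(a)$ and that $[a,b]$ is inverse to $[b,a]$. Applying Lemma~\ref{lem:key} to the union of four index sets, we can write any three composable morphisms as $[a_3,a_2]$, $[a_2,a_1]$, $[a_1,a_0]$, and both ways of multiplying them give $[a_3,a_0]$. Thus $\bG_\Kk$ is a groupoid. Its structural maps are smooth, and they are \'etale because $s$ and $t$ are.

\smallskip\noindent
\emph{Properness.} Let $C\subset W_I$ and $C'\subset W_J$ be compact. As $Y$ is Hausdorff, $C\cap\psi_I^{-1}(\psi_J(C'))$ is a compact subset of $W_I|_{F_J}$. Its preimage under the finite covering of Lemma~\ref{lem:key}(ii) is compact, and contains the morphisms from $C$ to $C'$ as a closed subset.

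\smallskip\noindent
\emph{Realization.} If $x\in W_I$ and $x'\in W_J$ have the same image in $Y$, each has a morphism in $\bB_\Kk$ to $W_{I\cup J}$. The two targets lie in one $\Ga_{I\cup J}$-orbit, so we may take them equal. Hence the equivalence classes of objects in both $\bB_\Kk$ and $\bG_\Kk$ are the fibers of $\psi$. Since $\psi$ is a continuous open surjection, it identifies both realizations with $Y$.

\smallskip\noindent
\emph{The functor $\io$.} We have $\io(e)\io(a)=[\id,e][e,ea]=\io(ea)$. If $I\subset J$, each class in $\bG_\Kk(W_I,W_J)$ has exactly one representative $(z,1,\al)$, so $\io:\bB_\Kk(W_I,W_J)\to\bG_\Kk(W_I,W_J)$ is a diffeomorphism. Thus $\io$ is injective and admissible, which proves (i).

\smallskip\noindent
\emph{Extension.} Since $[b,a]=\io(b)^{-1}\io(a)$, an extension of $\Phi$ must be given by
\[
[b,a]\mapsto\Phi(b)^{-1}\Phi(a).
\]
The right side does not change when $(b,a)$ is replaced by $(eb,ea)$. So it descends to a smooth map on each quotient $\bG_\Kk(W_I,W_J)$, and the formula holds for all fractions. This map is a functor by \eqref{eq:rule}. It agrees with $\Phi$ on objects and stabilizers, so it is admissible, and hence a refinement. Finally, a refinement that is bijective on objects is an \'etale bijection on both objects and morphisms, and so is an isomorphism.
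\end{proof}

From now on we omit $\io$ from the notation.

\begin{rmk}\rm
The formulas of \cite[Proposition~2.3]{M} are not needed below, but they can be read off as follows. Write $\langle z,\be,\al\rangle:=[(z,\be),(z,\al)]$. Since $\Ga_{I\cup J}=\Ga_J\times\Ga_{I\less J}$, each morphism from $W_I$ to $W_J$ equals $\langle z,1,\ga\rangle$ for a unique
\[
(z,\ga)\in W_{I\cup J}\times\Ga_{I\cap J}.
\]
It has source $\ga^{-1}z_I$, target $z_J$ and inverse $\langle z,\ga,1\rangle=\langle\ga^{-1}z,1,\ga^{-1}\rangle$.

To compose it with $(w,\de)\in W_{J\cup K}\times\Ga_{J\cap K}$, where $w_J=\de z_J$, put $\kappa:=(\ga_{(I\cap J)\less K})^{-1}$, and let $\ga',\de'$ be the projections of $\ga,\de$ to $\Ga_{I\cap J\cap K}$. Each lift $v\in W_{I\cup J\cup K}$ of $\kappa w$ satisfies $v_{I\cup J}=\kappa\al\de z$ for a unique $\al\in\Ga_{I\less J}$. The lifts form a free $\Ga_{I\less(J\cup K)}$-orbit, so exactly one of them has $\al\in\Ga_{(I\cap K)\less J}$. The two morphisms are then $\langle v,\kappa\de,\al\de'\ga'\rangle$ and $\langle v,1,\kappa\de\rangle$. By \eqref{eq:rule} their composite corresponds to $(v_{I\cup K},\al\de'\ga')$, as in \cite{M}.\er
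\end{rmk}

\section{Existence and uniqueness of atlases}\label{s:exist}

We can now prove the main theorem.

\begin{prop}\label{prop:main}
For each orbifold structure $\bG$ on $Y$ there is an atlas $\Kk$ with a refinement $\bG_\Kk\to\bG$. Two atlases $\Kk,\Kk'$ on $Y$ are commensurate if and only if $\bG_\Kk,\bG_{\Kk'}$ are Morita equivalent. Thus $\Kk\mapsto\bG_\Kk$ induces a bijection from commensurability classes of atlases to Morita equivalence classes of orbifold structures.
\end{prop}

A {\bf covering family} $\Uu$ in $\bG$ is a family of charts $(W_i,\Ga_i,\psi_i)_{i\in A}$ whose footprints $F_i$ form a locally finite cover of $Y$, together with admissible functors $\phi_i:\Ga_i\ltimes W_i\to\bG$. The $\phi_i$ need not be injective. Hence covering families can be pushed forward by refinements, and the disjoint union of two covering families is another.

Covering families exist because each object $x$ of an ep groupoid has arbitrarily small open neighbourhoods $W$ on which the full subgroupoid is isomorphic to $\Ga\ltimes W$, where $\Ga$ is the finite stabilizer of $x$; see \cite[\S3.4]{Moe}. Passing to the component of $x$, we may take $W$ to be a connected open subset of $\R^d$. Since $Y$ is locally compact and paracompact, it is covered by compact sets $C_\nu$ that have a locally finite family of open neighbourhoods $N_\nu$. Now cover each $C_\nu$ by finitely many such charts with footprints in $N_\nu$.

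Given a covering family and $I\in\Ii$, let $W_I$ be the set of tuples
\begin{equation}\label{eq:WI}
z=(z_i,g_{ji})_{i,j\in I},\qquad z_i\in W_i,\quad g_{ji}\in\Mor_\bG\bigl(\phi_i(z_i),\phi_j(z_j)\bigr),\quad g_{kj}g_{ji}=g_{ki}.
\end{equation}
Note that $g_{ii}=\id$, so that $W_{\{i\}}=W_i$. Let $\rho_{IJ}$ forget the entries with an index outside $I$, and put
\[
\psi_I(z):=\psi_i(z_i),\qquad \ga z:=(\ga_iz_i,\ \ga_j\,g_{ji}\,\ga_i^{-1})_{i,j\in I}\quad\text{for }\ga\in\Ga_I.
\]
Here and below, an element of $\Ga_i$ inside a composite stands for the image under $\phi_i$ of the corresponding morphism of $\Ga_i\ltimes W_i$, in this case $\ga_i:z_i\to\ga_iz_i$. We denote these data by $\Kk(\bG,\Uu)$.

\begin{lemma}\label{lem:atlas}
$\Kk:=\Kk(\bG,\Uu)$ is an atlas, and there is an admissible functor $\Phi:\bB_\Kk\to\bG$.
\end{lemma}

\begin{proof}
For $i\ne j$, the space $W_{\{i,j\}}=W_j\times_{\Obj_\bG}\Mor_\bG\times_{\Obj_\bG}W_i$ is a fiber product of \'etale maps. So it is a manifold, \'etale over $W_i$, and its image is $W_i|_{F_j}$. Since $\phi_j$ is full and faithful, $\Ga_j$ acts freely and transitively on the fibers. Thus $W_{\{i,j\}}\to W_i|_{F_j}$ is a principal $\Ga_j$-bundle.

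Now fix $i\in I$. In \eqref{eq:WI} the morphisms $g_{ji}$ with $j\ne i$ may be chosen freely, and they determine the others by $g_{kj}=g_{ki}g_{ji}^{-1}$. So $W_I$ is the fiber product over $W_i$ of the bundles $W_{\{i,j\}}$, $j\in I\less\{i\}$. This makes it a manifold. A map into $W_I$ is smooth exactly if all its entries are, so the smooth structure does not depend on $i$ and $\Ga_I$ acts smoothly. The map $\rho_{IJ}$ omits the factors indexed by $J\less I$, and so is a principal $\Ga_{J\less I}$-bundle over $W_I|_{F_J}$. In particular $W_I/\Ga_I\cong(W_i|_{F_I})/\Ga_i\cong F_I$. Equivariance and the identities required of an atlas hold by definition.

To define $\Phi$, choose one element of each set in $\Ii$, and let $i,j,k$ be those chosen in $I\subset J\subset K$. Put $\Phi(z):=\phi_j(z_j)$ for $z\in W_J$, and
\[
\Phi(z,\al):=g_{ji}(z)\,\al_i\qquad\text{for }(z,\al)\in\bB_\Kk(W_I,W_J).
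\]
If $(w,\be)\in\bB_\Kk(W_J,W_K)$ has source $z$, then $w_J=\be z$, and so
\[
\Phi(w,\be)\Phi(z,\al)=g_{kj}(w)\,\be_j\,g_{ji}(z)\,\al_i=g_{kj}(w)\,g_{ji}(w)\,\be_i\al_i=\Phi(w,\be_I\al).
\]
Thus $\Phi$ is a smooth functor over $Y$, and it is \'etale on objects. On the stabilizer of $z\in W_J$ it is the map $\ga\mapsto\ga_j$ followed by $\phi_j$. The first map is a bijection onto the stabilizer of $z_j$, because $\Ga_{J\less\{j\}}$ acts freely and transitively on the fiber over $z_j$. Hence $\Phi$ is admissible.
\end{proof}

Conversely, every atlas arises in this way. By an isomorphism of atlases with the same basic charts we mean a family of $\Ga_I$-equivariant smooth maps $\theta_I:W_I\to W_I'$ that commute with the $\rho_{IJ}$ and are the identity for $|I|=1$. Each $\theta_I$ is then automatically a diffeomorphism, since it is a map of principal $\Ga_{I\less\{i\}}$-bundles over $W_i|_{F_I}$.

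\begin{lemma}\label{lem:iso}
{\rm(i)} The basic charts of any atlas $\Kk$ form a covering family $\Uu_\Kk$ in $\bG_\Kk$, and $\Kk\cong\Kk(\bG_\Kk,\Uu_\Kk)$.

\noindent{\rm(ii)} If $R:\bH\to\bG$ is a refinement and $\Vv$ is a covering family in $\bH$, then $\Kk(\bH,\Vv)\cong\Kk(\bG,R\Vv)$.
\end{lemma}

\begin{proof}
(i) The full subgroupoid of $\bG_\Kk$ on $W_i$ is $\Ga_i\ltimes W_i$, and we take $\phi_i$ to be its inclusion. For $z\in W_I$ and $i\in I$, let $a_i(z):=(z,1):z_i\to z$, and put
\[
\theta_I(z):=\bigl(z_i,\ a_j(z)^{-1}a_i(z)\bigr)_{i,j\in I}.
\]
These maps are smooth, and they commute with the $\rho_{IJ}$ by \eqref{eq:cancel}. They are equivariant because $a_i(\ga z)=e\,a_i(z)\,\ga_i^{-1}$, where $e:=(\ga z,\ga):z\to\ga z$ does not depend on $i$.

(ii) Take $\theta_I(z_i,g_{ji}):=(z_i,R(g_{ji}))$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Given $\bG$, choose a covering family $\Uu$ and let $\Kk:=\Kk(\bG,\Uu)$. By Proposition~\ref{prop:comp}(ii), the functor of Lemma~\ref{lem:atlas} extends to a refinement $\bG_\Kk\to\bG$.

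If $\Kk\subset\Kk''$, the admissible functor $\bB_\Kk\to\bB_{\Kk''}\to\bG_{\Kk''}$ likewise extends to a refinement $\bG_\Kk\to\bG_{\Kk''}$. So commensurate atlases have Morita equivalent groupoids.

Conversely, let $R:\bH\to\bG_\Kk$ and $R':\bH\to\bG_{\Kk'}$ be refinements, and choose a covering family $\Vv$ in $\bH$. The space $W_I$ in \eqref{eq:WI} involves only the charts indexed by $I$, so a covering subfamily gives a subatlas. By Lemma~\ref{lem:iso} we therefore have
\[
\Kk\ \subset\ \Kk(\bG_\Kk,\Uu_\Kk\sqcup R\Vv)\ \supset\ \Kk(\bH,\Vv)\ \subset\ \Kk(\bG_{\Kk'},\Uu_{\Kk'}\sqcup R'\Vv)\ \supset\ \Kk'.\qedhere
\]
\end{proof}

\begin{rmk}\rm
Each $\Ga_I\ltimes W_I$ is a full open subgroupoid of $\bG_\Kk$. So the charts of the atlas constructed from $\bG$ are local uniformizers for the given orbifold, in the sense of \cite[Definition~1.2]{M}. If $\bG$ is oriented, they inherit compatible orientations through the refinement $\bG_\Kk\to\bG$.\er
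\end{rmk}

\section{An application}\label{s:app}

The chain of subatlases in the last proof can be shortened to a single step.

\begin{prop}
Commensurate atlases $\Kk_1,\Kk_2$ are directly commensurate.
\end{prop}

\begin{proof}
Put $\bG_n:=\bG_{\Kk_n}$. It suffices to find refinements $S_n:\bG_n\to\bL$ with a common target, since by Lemma~\ref{lem:iso} both atlases are then subatlases of $\Kk(\bL,S_1\Uu_{\Kk_1}\sqcup S_2\Uu_{\Kk_2})$. Proposition~\ref{prop:main} provides refinements $R_n:\bH\to\bG_n$, and we take $\bL$ to be the linking groupoid of this equivalence. This construction is well known (see for example \cite{SW}); we describe it here by fractions.

Let $X:=\Obj_{\bG_1}\sqcup\Obj_{\bG_2}$ and
\[
P:=\bigsqcup_{n=1,2}\bigl\{(u,a)\in\Obj_\bH\times\Mor_{\bG_n}: t(a)=R_n(u)\bigr\}.
\]
The maps $s(u,a):=s(a)\in X$ and $t(u,a):=u$ are \'etale, and $s$ is onto. A morphism $h:u\to u'$ of $\bH$ acts by $h(u,a):=(u',R_n(h)a)$. Because $R_n$ is \'etale, full and faithful, any $p,p'\in P$ with the same source satisfy $p'=hp$ for a unique $h$, which depends smoothly on $(p,p')$.

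The objects of $\bL$ are the points of $X$. Its morphisms are the symbols $[q,p]:s(p)\to s(q)$ with $p,q\in P$ and $t(p)=t(q)$, subject to $[hq,hp]=[q,p]$. Given a morphism $g$ and any $p$ over its source, there is a unique $q$ with $g=[q,p]$. So, as in \S\ref{s:comp}, the rule \eqref{eq:rule} makes $\bL$ a groupoid.

If $\sigma,\tau$ are smooth sections of $s:P\to X$ over open sets $U,V$, then $(x',h,x)\mapsto[\tau(x'),h\sigma(x)]$ is a bijection from the manifold $V\times_{\Obj_\bH}\Mor_\bH\times_{\Obj_\bH}U$ to the set of morphisms from $U$ to $V$. A change of sections multiplies $h$ on each side by a smoothly varying morphism, so these parametrizations are compatible. In them, composition and inversion are those of $\bH$, and the source and target map over $U\times V$ is a pullback of that of $\bH$. Since the sets $U\times V$ cover $X\times X$, it follows that $\Mor_\bL$ is Hausdorff, that the structural maps are \'etale, and that $s\times t$ is proper. The last property makes $\Mor_\bL$ paracompact. The orbits of $\bL$ are the fibers of the continuous open surjection $X\to Y$, so $\bL$ is an orbifold structure.

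Finally, let $S_n$ be the inclusion on objects, and put $S_n(g):=[(u,b),(u,bg)]$ for any $(u,b)\in P$ with source $t(g)$. This does not depend on the choice of $(u,b)$, and defines a smooth functor. It is full and faithful, with inverse $[(u,b),(u,a)]\mapsto b^{-1}a$ on each set of morphisms. Hence it is a refinement.
\end{proof}

\end{document}
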